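\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
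\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Discriminant integrals and equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kivinen, Oblomkov and Wyss attach to a plane curve singularity $(f,0)$ a series $Q_f(s,T)$ of motivic integrals of the $s$-th power of a discriminant. They evaluate it at $s=1/2$ and $s=0$, in terms of principal Hilbert schemes and of contact loci. We compute $Q_f(s,T)$ from an embedded resolution for all $s$ and all $f$, reduced or not, and we determine its poles.

We then prove that $Q_f(s,T)$ is a complete invariant of the equisingularity type. The series of different types are even algebraically independent. Finally we give two singularities with isomorphic contact loci whose principal Hilbert schemes have different motivic classes.
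\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC[x,y]$ be a nonconstant polynomial vanishing at the origin. Two sequences of varieties are attached to the germ $(f,0)$. One consists of the restricted contact loci
\[X^0_{f,n}=\{\gamma\in(t\CC[t]/t^{n+1})^2\ |\ f(\gamma)=t^n\},\]
on which $\mu_n$ acts by rescaling $t$. The other consists of the principal Hilbert schemes $\Hilb^1_n(f)_0$, which parametrize principal ideals of colength $n$ in $\CC[[x,y]]/(f)$.

For an isolated singularity, Kivinen, Oblomkov and Wyss \cite{KOW} connect the two by a family of motivic integrals. Let $\CX_f$ be the curve $f=t$ over $\CC[[t]]$, and let $\Sym_n\CX_f^0$ be the space of sections of its $n$-th symmetric power through $n[0]$. With $\Delta_f$ the discriminant and $\omega_{orb}$ the orbifold form, both recalled in Section \ref{gel}, they define
\[Q_f(s,T)=\sum_{n\ge0}\int_{\Sym_n\CX_f^0}|\Delta_f|^s\,|\omega_{orb}|^{1/2}\;T^n .\]
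Their main theorem \cite[Theorem 1.1, Proposition 4.5]{KOW} is the evaluation
\begin{equation}\label{half}
Q_f(1/2,T)=\sum_{n\ge0}\BL^{-n}[\Hilb^1_n(f)_0]\,T^n .
\end{equation}
Their second theorem expresses $Q_f(0,T)$ through the contact loci (see Remark \ref{quot} for a correction). For general $s$ they find the terms up to $T^3$ when $f=x$ or $f=xy$, and they note that the computation is open already for $f=x$.

Our first main result computes $Q_f(s,T)$ for all $s$, without assuming that the singularity is isolated. Put
\[u=\BL^{1/2-s},\qquad \theta_e=u^{e(e-1)}\BL^{-e(e+1)/2}.\]
We write $[Y^e]$ for the coefficient of $Y^e$, and we take powers of series in the sense of the power structure of \cite{GLM04}. There are unique series $A(X)=1+\BL^{-1}X+O(X^2)$ and $F(X_1,X_2)=1+O(X_1X_2)$ over $\BZ[\BL^{\pm1}][[u]]$ with
\begin{align}
A(X)&=\sum_{e\ge0}\theta_eX^e\,[Y^e]\Big(A(Y)^{\BL}F(X,Y)\Big),\label{eqA}\\
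F(X_1,X_2)&=\sum_{e\ge0}\theta_e(uX_1X_2)^e\,[Y^e]\Big(A(Y)^{\BL-1}F(X_1,Y)F(X_2,Y)\Big).\label{eqF}
\end{align}
These equations are explicit recursions for the coefficients, see \eqref{recF} and \eqref{recA}.

Choose an embedded resolution of $(f,0)$ by a nonempty sequence of point blow-ups. Let $E_i$, $i\in I$, be the components of the total transform, and let $N_i$ and $\nu_i-1$ be the orders of $f$ and $dx\wedge dy$ along $E_i$. Let $E_i^\circ$ be the set of points of $E_i$ over the origin that lie on no other component. For $a\in\BN^I$ put $\langle a,a\rangle=\sum M_{ij}a_ia_j$, where $i,j$ run over the exceptional curves and $-M$ is the inverse of their intersection matrix.

\begin{theorem}[\ref{res}]\label{inres}
Expand
\[\prod_{i\in I}A(X_i)^{[E_i^\circ]}\prod_{\{i,j\}}F(X_i,X_j)=\sum_{a\in\BN^I}\Phi_aX^a,\]
where the second product runs over the pairs of distinct components that meet. Then
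\begin{equation}\label{main}
Q_f(s,T)=\sum_{a\in\BN^I}\Phi_a\,\BL^{-s\langle a,a\rangle}\prod_{i\in I}\Big(\BL^{\frac{N_i+1}{2}-\nu_i-s(N_i-\nu_i)}\,T^{N_i}\Big)^{a_i}.
\end{equation}
\end{theorem}

For reduced $f$ the series \eqref{half} is a motivic Poincar\'e series \cite[Proposition 3.6]{KOW}, for which Campillo, Delgado and Gusein-Zade \cite{CDG07} gave a resolution formula. Our proof uses their measure on the space of functions, which Gorsky \cite{Go07} compared with the measure on tuples of arcs. The idea of computing integrals of the Milnor number from a functional equation given by one blow-up is also due to Gorsky \cite{Go06}, who carried it out for a single arc. The same functional equations give us the poles in $s$.

\begin{theorem}[\ref{poles}]\label{inpoles}
Let $m$ be the multiplicity of $(f,0)$. The coefficient of $T^n$ in $Q_f(s,T)$ is a rational function of $\BL$ and $u$, with denominator a product of factors
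\[1-\BL^{-i(k-1)(ks+1)},\qquad i\ge1,\quad 2\le k\le n/m.\]
Its pole at $s=-1/k$ has order at most $n/(km)$, with equality whenever $km$ divides $n$.
\end{theorem}

Theorem \ref{inres} shows that $Q_f(s,T)$ depends only on the equisingularity type of $(f,0)$, in which we include the multiplicities of the factors of $f$. Our second main result is the converse.

\begin{theorem}[\ref{complete}]\label{incomplete}
We have $Q_f(s,T)=Q_{f'}(s,T)$ if and only if $(f,0)$ and $(f',0)$ are equisingular. In particular, $Q_f(s,T)$ is a complete invariant of the embedded topological type of an isolated plane curve singularity. Moreover, the series of pairwise non-equisingular germs are algebraically independent over $\BQ(\BL,u,T)$.
\end{theorem}

The Alexander polynomial with one variable for each branch is a complete invariant by a theorem of Yamamoto \cite{Ya}, while the one-variable monodromy zeta function is not, see for example \cite[Section 5]{CDG16}. The series $Q_f(s,T)$ has no variables that distinguish the branches. We recover the branches from its poles at $s=-1/k$ for large $k$.

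In \cite[Question 5.7]{KOW} it is asked whether an exponential relation links the cohomology of the contact loci to the cohomology or the motives of the principal Hilbert schemes. By \eqref{main} the values $s=0$ and $s=1/2$ come from products of the same shape, but the quadratic form $\langle a,a\rangle$ drops out at $s=0$. The following example shows that no formula can compute the classes $[\Hilb^1_n(f)_0]$ from the contact loci alone.

\begin{theorem}[\ref{pair}]\label{inpair}
Let $h=x^4+x^2y+y^4$ and
\[f_1=h\,(y^2-x^5)(x^2-y^6),\qquad f_2=h\,(y^2-x^6)(x^2-y^5).\]
The $\mu_n$-varieties $X^0_{f_1,n}$ and $X^0_{f_2,n}$ are isomorphic for every $n\geq 1$, whereas
\[[\Hilb^1_{21}(f_1)_0]-[\Hilb^1_{21}(f_2)_0]=\BL^{14}-\BL^{13}.\]
\end{theorem}

Section \ref{back} collects what we need about curve germs and motivic measures. In Section \ref{gel} we rewrite $Q_f(s,T)$ as an integral over curve germs, establish a blow-up formula and deduce Theorem \ref{inres}. Section \ref{polsec} treats the poles, and Section \ref{topsec} uses them to prove Theorem \ref{incomplete}. Section \ref{exsec} contains examples, the specialization $s=0$ and the proof of Theorem \ref{inpair}.

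\section{Background}\label{back}

\subsection{Plane curve germs}
General references are \cite{BK,Wa}. Let $\CO=\CC[[x,y]]$, with maximal ideal $\frm$. A \emph{germ} is an effective divisor $D=\{g=0\}$ with $0\ne g\in\CO$; we allow $g$ to be a unit. We write $e(D)$ for its multiplicity and $D\cdot D'$ for the intersection number. If $D$ is reduced with $r(D)$ branches, we put
\[\epsilon(D)=2\delta(D)-r(D).\]
For $D\neq0$, Milnor's formula \cite[Theorem 10.5]{Mi} gives $\epsilon(D)=\dim\CO/(g_x,g_y)-1$.

Blow up the origin. Let $E$ be the exceptional curve and $D_p$ the germ at $p\in E$ of the strict transform of $D$. Then
\begin{equation}\label{noether}
\begin{gathered}
e(D)=\sum_pD_p\cdot E,\qquad D\cdot D'=e(D)e(D')+\sum_pD_p\cdot D'_p,\\
\epsilon(D)=e(D)(e(D)-1)+\sum_p\epsilon(D_p).
\end{gathered}
\end{equation}

Fix an infinite set of variables containing $T$. A \emph{labelled curve} is a nonzero germ $C=\sum N_iB_i$ together with a variable $z_i$ for each branch $B_i$. Different branches may have the same label. We put
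\[w_C=\prod_iz_i^{N_ie(B_i)},\]
a monomial of degree $e(C)$. Two labelled curves have the same \emph{type} if there is a bijection between their branches preserving the labels, the coefficients $N_i$, the multiplicity sequences and the pairwise intersection numbers. If all labels are $T$, we also say that the curves are \emph{equisingular}. For reduced curves this is classically equivalent to having the same embedded topological type \cite[Section 8.4]{BK}.

Let $\Sigma_C\subset E$ be the finite set of points with $C_p\ne0$. We label $E$ by a new variable $Y$ and obtain labelled curves $C_p^+=C_p+E$.

\begin{lemma}\label{types}
Two labelled curves $C$ and $C'$ have the same type if and only if each type occurs equally often in $(C^+_p)_{p\in\Sigma_C}$ and in $(C'^{+}_p)_{p\in\Sigma_{C'}}$.
\end{lemma}
\begin{proof}
The branch $E$ of $C_p^+$ is recognized by its label. The multiplicity sequence of $B_i$ consists of the intersection number of its strict transform with $E$, followed by the multiplicity sequence of the strict transform. By \eqref{noether} the strict transforms of $B_i$ and $B_j$ have intersection number $B_i\cdot B_j-e(B_i)e(B_j)$, and they pass through the same point exactly when this is positive. So the two sets of data determine each other.
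\end{proof}

We say that $C$ has \emph{height} $0$ if its support is a smooth branch, or a union of two smooth transversal branches with different labels. In that case $w_C$ determines the type of $C$ among the types of height $0$, and all $C_p^+$ have height $0$. Otherwise the height of $C$ is one more than the largest height of the $C_p^+$. It is finite by embedded resolution.

\subsection{Motivic integration}

\subsubsection{Power structures}\label{power}
Let $\CM=K_0(Var_\CC)[\BL^{-1}]$. The virtual Poincar\'e polynomial shows that $\BZ[\BL^{\pm1}]$ embeds into $\CM$, and also into the ring $\CM[\BL^{1/2},(1-\BL^i)^{-1}:i\geq 1]$ used in \cite{KOW}.

For $G\in1+Y\CM[[u,Y]]$ and $\lambda\in\CM$, the power of \cite{GLM04,GLM06} is $G^\lambda=\Exp(\lambda\Log G)$, where $\Exp$ is the plethystic exponential and $\Log$ is its inverse. It satisfies $G^{\lambda+\lambda'}=G^\lambda G^{\lambda'}$ and is the usual power for $\lambda\in\BZ$. It has the following geometric description. Suppose that $G=1+\sum_\alpha[V_\alpha]m_\alpha$, with varieties $V_\alpha$ and monomials $m_\alpha$ in $\BL^{\pm1},u,Y$. Then for a quasi-projective variety $U$, the series $G^{[U]}$ is the class of the space of finite subsets of $U$ equipped with a map to $\bigsqcup V_\alpha$, where each point sent to $V_\alpha$ carries the weight $m_\alpha$.

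These operations preserve series with coefficients in $\BZ[\BL^{\pm1}]$. On such series
\begin{equation}\label{adams}
\Exp G=\exp\sum_{i\ge1}\frac{\psi_iG}{i},\qquad \Log G=\sum_{i\ge1}\frac{\mu(i)}{i}\,\psi_i\log G,
\end{equation}
where $\mu$ is the M\"obius function and $\psi_i$ raises $\BL$, $u$ and all variables to the $i$-th power.

\subsubsection{The measure on germs}
A set $S$ of germs is a \emph{cylinder} if, for some $M$, the set of equations of its members is the preimage of a constructible subset $S_M\subset\CO/\frm^M$. Following \cite{CDG07}, up to normalization, we put
\[\vol(S)=[S_M/\CC^*]\;\BL^{1-\dim\CO/\frm^M}\in\CM .\]
This depends neither on $M$ nor on the coordinates. For a labelled curve $C=\sum N_iB_i$ we define
\begin{equation}\label{defQ}
Q_C=\int u^{\epsilon(D)+D\cdot C}\prod_iz_i^{N_i\,D\cdot B_i}\;dD ,
\end{equation}
where $D$ runs over the reduced germs having no branch in common with $C$. Thus the coefficient of a monomial in $u$ and the labels is the volume of the set where the integrand equals that monomial. This set is a cylinder. Indeed, an ideal of colength $N$ contains $\frm^N$, so by Nakayama's lemma it depends only on its generators modulo $\frm^{N+1}$. The exponent of $u$ is nonnegative because $D\cdot C\ge r(D)$.

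\section{Curve germs and Gelfand forms}\label{gel}

Let $R=\CC[[t]]$ and $\CX_f=\Spec R[x,y]/(f-t)$, and let $C$ be the germ of $f$ with all branches labelled $T$. We use the following definitions from \cite[Section 4]{KOW}. The form $\omega_f=dx\wedge dy/df$ generates the relative dualizing sheaf of $\CX_f$. The square of $p_1^*\omega_f\wedge\dots\wedge p_n^*\omega_f$ descends from the generic fiber of $\CX_f^n$ to the orbifold form $\omega_{orb}$. The ideal of $\Delta_f$ is generated by the products of two functions of the form
\[(P_1,\dots,P_n)\mapsto\det(\phi_j(P_i)),\]
where $\phi_1,\dots,\phi_n$ are monomials in $x,y$. Finally $|\Delta_f|=\BL^{-\ord_{\Delta_f}}$, and integrals are those of \cite{CL08}. We describe points over $\CC$; the same descriptions hold over every algebraically closed extension.

The Hilbert--Chow morphism from $H=\Hilb_n(\CX_f)$ is proper, and it is an isomorphism on generic fibers. The completed local ring of $\CX_f$ at the origin is $\CO$, with $t=f$. So the points of $\Sym_n\CX_f^0$ are the quotients of $\CO$ that are free of rank $n$ over $R$. As $\CO$ is factorial, these are the rings $\CO_D$ of the germs $D$ with $D\cdot C=n$. Such a $D$ is a relative Cartier divisor with $H^1(\CO_D(D))=0$. Hence $H$ is smooth over $R$ along the corresponding section, with tangent module $H^0(\CO_D(D))$ of rank $n$.

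Let $|\omega_n^{gel}|$ be the volume form given by local generators of $\Omega^n_{H/R}$ on the smooth locus. For reduced $f$ this is the Gelfand form of \cite{KOW}, and part (2) below is \cite[Proposition 4.5]{KOW}.

\begin{proposition}\label{haar}
Identify $\Sym_n\CX_f^0$ with the set of germs $D$ with $D\cdot C=n$.
\begin{enumerate}
\item We have $\ord_{\Delta_f}(D)=\epsilon(D)+n$ if $D$ is reduced, and $\ord_{\Delta_f}(D)=\infty$ otherwise.
\item On reduced germs, $|\Delta_f|^{1/2}|\omega_{orb}|^{1/2}=|\omega^{gel}_n|$.
\item For every cylinder $S\subset\Sym_n\CX_f^0$ we have $\int_S|\omega_n^{gel}|=\vol(S)$.
\end{enumerate}
Consequently $Q_f(s,T)=Q_C$, and $\vol\{D\ |\ D\cdot C=n\}=\BL^{-n}[\Hilb^1_n(f)_0]$.
\end{proposition}
\begin{proof}
(1) Let $P_1,\dots,P_n$ be the geometric points of the generic fiber of $D$, counted with multiplicity. They are distinct exactly when $D$ is reduced, which we now assume. The monomials span $\CO_D$ over $R$, so they contain a basis $\phi_1,\dots,\phi_n$, and this basis minimizes the order of $\det(\phi_j(P_i))$. The square of this determinant is the discriminant of $\CO_D$ over $R$. The normalization $\prod_i\CC[[t^{1/n_i}]]$ of $\CO_D$ has discriminant of order $\sum(n_i-1)=n-r(D)$, and $\CO_D$ has colength $\delta(D)$ in it. This gives the order $2\delta(D)+n-r(D)$.

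(2) Let $g$ be a local equation of $D$. By adjunction the map
\[H^0(\CO_D(D))\to\Hom_R(\CO_D,R),\qquad g'/g\mapsto\Big(\phi\mapsto\sum_i\Res_{P_i}\frac{\phi g'\omega_f}{g}\Big)\]
is an isomorphism. Deforming $g$ in the direction $g'$ moves $P_i$ along the vector $v_i$ with $dg(v_i)=-g'(P_i)$. So the functional above is $\phi\mapsto-\sum_i\omega_f(v_i)\phi(P_i)$. It follows that $\bigwedge p_i^*\omega_f$ takes the value $\pm\det(\phi_j(P_i))^{-1}$ on the basis of the tangent module dual to $(\phi_j)$. This is the claim.

(3) The reduction of the section $D$ modulo $t^j$ is the ideal $J=(g,f^j)\subset\CO$, of colength $nj$. It determines $g$ modulo $\frm^j$ up to a unit. So for large $j$ the set $S$ is the preimage of a constructible set $S^{(j)}\subset H(R/t^j)$, and by smoothness its measure is $\BL^{-nj}[S^{(j)}]$. Take $M>nj$ large, so that $\frm^M\subset\frm J$. The fiber of $S_M/\CC^*\to S^{(j)}$ over $J$ is
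\[\BP(J/\frm^M)\setminus\BP\big((\frm J+(f^j))/\frm^M\big),\]
an affine space of dimension $\dim\CO/\frm^M-nj-1$. The two vector spaces form vector bundles on a stratification of $S^{(j)}$, so the map is piecewise trivial. Hence $\vol(S)=\BL^{-nj}[S^{(j)}]$ in $\CM$.

The identity $Q_f=Q_C$ follows from (1)--(3). For the last identity take $S=\Sym_n\CX_f^0$ and $j=1$.
\end{proof}

For $f=x$, the proof of (3) shows that on the germs with $D\cdot\{x=0\}=n$, the measure $\vol$ is the standard measure on the coefficients $(a_1,\dots,a_n)\in\CC[[x]]^n$ of the Weierstrass polynomial $y^n+\sum a_iy^{n-i}$.

\subsection{The blow-up formula}
Let $A(X)=\sum A_nX^n$ be the series \eqref{defQ} of a smooth branch labelled $X$. Let $F(X_1,X_2)=\sum F_{ab}X_1^aX_2^b$ be that of two smooth transversal branches labelled $X_1$ and $X_2$. We will see that these are the series of the introduction. The series of the curves of height $0$ are then
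\begin{equation}\label{hzero}
A(u^{N-1}z^N)\qquad\text{and}\qquad F(u^{N_1-1}z_1^{N_1},u^{N_2-1}z_2^{N_2}).
\end{equation}
For a labelled curve $C$ we put
\[\lambda_C=\BL+1-|\Sigma_C|,\qquad P_C=A(Y)^{\lambda_C}\prod_{p\in\Sigma_C}Q_{C_p^+}.\]

\begin{proposition}\label{blow}
If $C$ has multiplicity $d$, then
\[Q_C=\sum_{e\ge0}\theta_e\,(u^{d-1}w_C)^e\;[Y^e]P_C.\]
\end{proposition}
\begin{proof}
We show that the $e$-th term is the integral over the germs of multiplicity $e$. First we restrict to those whose strict transform misses a given finite nonempty set $\Xi\subset E\setminus\Sigma_C$. Choose coordinates such that the line $x=0$ corresponds to a point of $\Xi$. Then $D$ has a Weierstrass polynomial $y^e+\sum a_iy^{e-i}$ with $a_i\in x^i\CC[[x]]$. In the chart $y=xy'$ its strict transform is given by
\[b=y'^e+\sum_ix^{-i}a_i\,y'^{e-i}.\]
This is an arbitrary monic polynomial of degree $e$ over $\CC[[x]]$ whose reduction has its roots in $E\setminus\Xi\subset\BA^1$. The measure $\vol$ is $\BL^{-e(e+1)/2}$ times the standard measure on the coefficients of $b$.

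By Hensel's lemma $b$ factors uniquely as $\prod_pb_p(y'-p)$, where the points $p$ are distinct and $b_p$ is the Weierstrass polynomial of $D_p$. By \eqref{noether},
\[\epsilon(D)+D\cdot C=e(e-1)+e(d-1)+\sum_p\big(\epsilon(D_p)+D_p\cdot C_p^+\big).\]
Hence $Y^e$ times the integrand of $Q_C$ equals $u^{e(e-1)}(u^{d-1}w_C)^e$ times the product of the integrands of the $Q_{C_p^+}$ at the $D_p$. For $p\notin\Sigma_C$ we have $C^+_p=E$, and the local integrand is that of $A(Y)$, a function of $b_p$ independent of $p$.

Up to any given order in $u$ and the labels, the local integrands depend only on the $b_p$ modulo $x^j$, for $j$ large. Hensel's lemma also holds modulo $x^j$. So multiplication is a bijective morphism from the space of finite sets of pairs $(p,b_p \bmod x^j)$ of total degree $e$ to the space of the $b \bmod x^j$. It therefore preserves the classes of constructible sets. The normalizing factor $\BL^{-ej}$ of the measure is the product of the factors $\BL^{-j\deg b_p}$. By Section \ref{power} the restricted integral is
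\[\theta_e(u^{d-1}w_C)^e\,[Y^e]\big(A(Y)^{-|\Xi|}P_C\big).\]

Now choose $e+1$ points of $E\setminus\Sigma_C$. The strict transform of a germ of multiplicity $e$ misses at least one of them. By inclusion and exclusion, the unrestricted integral is obtained on replacing $A(Y)^{-|\Xi|}$ by $1-(1-A(Y)^{-1})^{e+1}$. This is $1$ modulo $Y^{e+1}$.
\end{proof}

For one smooth branch and for two transversal ones, Proposition \ref{blow} gives \eqref{eqA} and \eqref{eqF}. By definition $A_0=F_{00}=1$, $A_1=\BL^{-1}$ and $F_{a0}=F_{0a}=0$ for $a>0$. Write $A(Y)^\BL=\sum J_nY^n$. For $a,b\geq1$ and $n\ge2$ the equations read
\begin{align}
F_{ab}&=\sum_{e=1}^{\min(a,b)}\theta_eu^e\,[Y^eX_1^{a-e}X_2^{b-e}]\Big(A(Y)^{\BL-1}F(X_1,Y)F(X_2,Y)\Big),\label{recF}\\
(1-\BL\theta_n)A_n&=\theta_n(J_n-\BL A_n)+\sum_{e=1}^{n-1}\theta_e\sum_{b=1}^eJ_{e-b}F_{n-e,b}.\label{recA}
\end{align}
The right side of \eqref{recF} involves only the $A_j$ with $j\le\min(a,b)$, and the $F_{a'b'}$ with $a'+b'<a+b$ and $b'\le\min(a,b)$. So $F_{ab}$ is determined by these $A_j$. Moreover
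\begin{equation}\label{trunc}
J_n-\BL A_n=[Y^n]\Big(\sum_{j<n}A_jY^j\Big)^{\BL}.
\end{equation}
So the right side of \eqref{recA} is determined by $A_1,\dots,A_{n-1}$. As $1-\BL\theta_n$ is a unit of $\BZ[\BL^{\pm1}][[u]]$, the series $A$ and $F$ have coefficients in this ring and are the unique solutions described in the introduction. Induction on the height, using Lemma \ref{types}, now shows that $Q_C$ has coefficients in the same ring and depends only on the type of $C$.

\begin{theorem}\label{res}
Formula \eqref{main} holds for every nonconstant $f$ with $f(0)=0$.
\end{theorem}
\begin{proof}
Let $E_1,\dots,E_\ell$ be the exceptional curves in order of creation, labelled $X_1,\dots,X_\ell$. Let $p_i$ be the point blown up to create $E_i$, and let $m_i$ be the multiplicity at $p_i$ of the strict transform of $C$. Put $\Phi^{(0)}=Q_C$. After $j\ge1$ blow-ups, choose a finite subset $\Sigma$ of the exceptional divisor containing the singular points of the reduced total transform, and put
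\[\Phi^{(j)}=\prod_{i\le j}A(X_i)^{[E_i\setminus\Sigma]}\prod_{p\in\Sigma}Q_p.\]
Here $Q_p$ is the series of the germ at $p$ of the strict transform of $C$ plus the reduced exceptional divisor. Enlarging $\Sigma$ does not change $\Phi^{(j)}$, so we may assume $p_{j+1}\in\Sigma$.

We now divide every variable by $u$. Proposition \ref{blow}, applied to the factor at $p_j$, then says that $\Phi^{(j-1)}$ is obtained from $\Phi^{(j)}$ by the linear substitution
\[X_j^e\mapsto\theta_e\Big(T^{m_j}\prod_{i<j,\ p_j\in E_i}X_i\Big)^e.\]
By \eqref{hzero}, the rescaled $\Phi^{(\ell)}$ is $\sum_a\Phi_au^{-\sum a_i}X^a$, with $X_i=T^{N_i}$ for the non-exceptional $E_i$. Eliminating $X_\ell,\dots,X_1$ in turn sends $X_1^{a_1}\cdots X_\ell^{a_\ell}$ to $\prod_{i\le\ell}\theta_{e_i}T^{e_im_i}$, where
\[e_i=a_i+\sum_{j>i,\ p_j\in E_i}e_j.\]
These are the proximity equalities. So the $e_i$ are the multiplicities at the $p_i$ of a germ whose strict transform consists of $a_i$ general smooth branches transversal to $E_i$, for each $i\le\ell$. Intersect this germ with a second such germ and with $C$, using \eqref{noether}, and intersect its strict transform with the relative canonical divisor. With sums over $i\le\ell$, this gives
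\[\sum e_i^2=\langle a,a\rangle,\qquad\sum e_im_i=\sum N_ia_i,\qquad\sum e_i=\sum(\nu_i-1)a_i.\]
For non-exceptional $E_i$ we have $\nu_i=1$. Replacing $T$ by $uT$ to undo the rescaling, we find
\[Q_C=\sum_{a\in\BN^I}\Phi_a\,u^{\langle a,a\rangle+\sum(N_i-\nu_i)a_i}\,\BL^{-\frac12\left(\langle a,a\rangle+\sum(\nu_i-1)a_i\right)}\,T^{\sum N_ia_i}.\]
This is \eqref{main}, since $u=\BL^{1/2-s}$.
\end{proof}

\section{The poles of the discriminant integrals}\label{polsec}

Let $\Lambda=\BQ[u^{\pm1},\BL^{\pm1}]$, let $K$ be its field of fractions, and put $q=u^2/\BL=\BL^{-2s}$. Then
\begin{equation}\label{theta}
\theta_k=q^{\binom k2}\BL^{-k},\qquad\theta_{k+j}=\theta_k\theta_jq^{kj},\qquad\BL\theta_k=\BL^{-(k-1)(ks+1)}.
\end{equation}
We say that a prime element of $\Lambda$ has \emph{level} $k\ge2$ if it divides $1-(\BL\theta_k)^i$ for some $i\ge1$. A prime has at most one level, since the monomials $\BL\theta_k$ are pairwise multiplicatively independent.

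Let $K_n\subset K$ be the $\Lambda$-module of functions all of whose poles have a level, and whose poles of level $k$ have order at most $n/k$. Clearly $K_nK_{n'}\subset K_{n+n'}$. The map $\psi_i$ is \'etale on $\Spec\Lambda$, and it sends a prime of level $k$ to a product of primes of level $k$. Hence $\psi_iK_n\subset K_n$. By \eqref{adams}, the series $\sum G_nY^n$ with $G_n\in K_n$ are preserved by $\Exp$, by $\Log$ and by powers with exponent in $\BZ[\BL]$.

\begin{lemma}\label{bound}
If a monomial in the labels is not divisible by $w_C^{e+1}$, then its coefficient in $Q_C$ lies in $K_e$. All coefficients of $[Y^e]P_C$ lie in $K_e$.
\end{lemma}
\begin{proof}
Suppose that $A_j\in K_j$ for $j<n$. Induction on $a+b$ in \eqref{recF} gives $F_{ab}\in K_{\min(a,b)}$ whenever $\min(a,b)<n$. By \eqref{trunc} the right side of \eqref{recA} lies in $K_n$. It has no pole of level $n$, since it is built from $\Lambda$ and $A_1,\dots,A_{n-1}$ by ring operations and the $\psi_i$. As $1-\BL\theta_n$ is squarefree, we get $A_n\in K_n$. By \eqref{hzero} the first claim holds in height $0$.

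Since $Y$ divides $w_{C_p^+}$, the first claim for the $C_p^+$ implies the second claim for $C$. By Proposition \ref{blow} this implies the first claim for $C$. We conclude by induction on the height.
\end{proof}

The next lemma shows that the new denominator in \eqref{recA} does not cancel.

\begin{lemma}\label{nocancel}
For $k\ge3$, every prime factor of $1-\BL\theta_k$ is a pole of $A_k$.
\end{lemma}
\begin{proof}
Grade $\Lambda$ by $\deg\BL=1$ and $\deg u=\frac12+\frac1k$, and extend the top degree to $K$. The map $\psi_i$ multiplies degrees by $i$, and
\[\deg\theta_e=-\frac{e(k+1-e)}k,\qquad\deg(\theta_eu^e)=\frac{e(2e-k)}{2k}.\]
So $\deg\theta_e=-1$ for $e=1$ and $e=k$, and $\deg\theta_e<-1$ for $1<e<k$.

Let $2\le n\le k$, and assume that $\deg A_j<-1$ for $2\le j<n$. Put $A'=\sum_{j<n}A_jY^j$. By \eqref{adams}, all coefficients of $\Log A'-\BL^{-1}Y$ have degree $<-1$. Hence $(A')^{\BL}$ and $(A')^{\BL-1}$ differ from $\Exp(Y)=1/(1-Y)$ by series whose coefficients have negative degree. In particular $J_0,\dots,J_{n-1}$ and $J_n-\BL A_n$ equal $1$ up to terms of negative degree.

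If $a+b\le n$, only terms with $e\le n/2\le k/2$ occur in \eqref{recF}. By induction $\deg F_{ab}\le0$. The inequality is strict for $b=1$, because then $e=1<k/2$. So every term of the double sum in \eqref{recA} has degree $<-1$: for $e>1$ because of $\theta_e$, and for $e=1$ because $b=1$. Thus
\begin{equation}\label{lead}
(1-\BL\theta_n)A_n=\theta_n+(\text{terms of degree}<-1).
\end{equation}
If $n<k$, then $\deg(1-\BL\theta_n)=0$ and so $\deg A_n<-1$. By induction \eqref{lead} holds for $n=k$.

Write $(1-\BL\theta_k)A_k=G/G'$, where $G\in\Lambda$ and $G'$ is a product of factors $1-(\BL\theta_j)^i$ with $2\le j<k$. The top homogeneous part of $G'$ is $1$, so that of $G$ is the unit $\theta_k$. Since $1-\BL\theta_k$ is homogeneous, so are its prime factors. None of them divides $G$, as it would then divide $\theta_k$.
\end{proof}

By the pole at $s=-1/k$ we mean the prime of $\Lambda$ that vanishes for $u=\BL^{1/2+1/k}$. It divides $1-\BL\theta_k$.

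\begin{theorem}\label{poles}
Let $m$ be the multiplicity of $(f,0)$. The coefficient of $T^n$ in $Q_f(s,T)$ lies in $K_{\lfloor n/m\rfloor}$. For $k\ge2$ and $j\ge1$, the coefficient of $T^{jkm}$ has a pole of order exactly $j$ at $s=-1/k$.
\end{theorem}
\begin{proof}
The first claim is Lemma \ref{bound}. Let $\pi$ be the prime $s=-1/k$. It is a pole of $A_k$. For $k\ge3$ this is Lemma \ref{nocancel}, and for $k=2$ it holds because \eqref{recA} gives $A_2=(\BL-1)u/(\BL^2(\BL-u))$.

For $G=\sum G_nY^n$ with $G_n\in K_n$, put
\[\overline G=\sum_j(\pi^jG_{jk})|_{u=\BL^{1/2+1/k}}\,Z^j\in\BQ(\BL^{1/2k})[[Z]].\]
By the definition of $K_n$ this is a ring homomorphism, and it kills $\psi_iG$ if $i\ge2$ and $G_0=0$. So the image of $A^\lambda$ is the ordinary power $\exp(\lambda\log\overline A)$. Write $\overline A=\sum\alpha_jZ^j$. As $\alpha_1\ne0$, we may rescale $Z$ so that $\alpha_1=1$.

Consider the coefficient of $T^{jkm}$ in Proposition \ref{blow}. The terms with $e<jk$ lie in $K_{jk-1}$. The term with $e=jk$ is $\theta_{jk}u^{jk(m-1)}[Y^{jk}]A^{\lambda_C}$. So we must show that
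\[[Z^j]\exp(\lambda_C\log\overline A)\ne0.\]
For $f=x$ the same reasoning gives
\[\alpha_j=\BL^{kj(j-1)-j}\,[Z^j]\exp(\BL\log\overline A).\]
For $j\ge2$ the exponent $kj(j-1)-j$ is at least $2$. By induction $\alpha_j$ then vanishes to order at least $2$ at $\BL=0$. Therefore
\[[Z^j]\exp(\lambda_C\log\overline A)\equiv\binom{\BL+1-|\Sigma_C|}{j}\pmod{\BL^2}.\]
The right side is a polynomial in $\BL$ with simple roots, so it is nonzero modulo $\BL^2$.
\end{proof}

\section{Relation to the topological type}\label{topsec}

Let $\CB$ be the ring of power series $b$ over $K$, each in finitely many of the variables, such that the levels of the poles of all coefficients of $b$ have a common bound. It contains all polynomials over $K$. We prove Theorem \ref{incomplete} in the following stronger form, which allows an induction on the height.

\begin{theorem}\label{indep}
The series $Q_C$, one for each type of labelled curve, are algebraically independent over $\CB$.
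\end{theorem}

The idea is that taking the polar part at a prime of high level differentiates a relation among the $Q_C$ and undoes the summation in Proposition \ref{blow}. We first choose the primes. Let $\ell$ be a prime number and put
\[k=2\ell+1,\qquad\xi=q^k\BL^{-2}=u^{2k}\BL^{-k-2},\qquad\pi_k=1+\xi+\dots+\xi^{\ell-1}.\]
Since $2k$ and $k+2$ are coprime, $\xi$ is part of a basis of the group of monomials, so $\pi_k$ is irreducible in $\Lambda$. Since $\BL\theta_k=\xi^\ell$, it has level $k$, and it is a pole of $A_k$ by Lemma \ref{nocancel}.

\begin{lemma}\label{generic}
Let $0\ne H\in K[Z]$. For all large $\ell$, the function $H(q^k)$ has neither a zero nor a pole at $\pi_k$.
\end{lemma}
\begin{proof}
Treating numerator and denominator separately, we may assume $H\in\Lambda[Z]$. Write $H(\BL^2Z)=\sum h_{ab}(Z)u^a\BL^b$ with finitely many nonzero $h_{ab}\in\BQ[Z]$. Let $\zeta=\alpha^{2k}$ be a primitive $\ell$-th root of unity, with $\alpha\in\CC^*$. The substitution $\BL=v^{2k}$, $u=\alpha v^{k+2}$ sends $\xi$ to $\zeta$ and kills $\pi_k$. It sends $H(q^k)$ to
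\[\sum_{a,b}h_{ab}(\zeta)\,\alpha^a\,v^{(a+2b)k+2a}.\]
For large $\ell$ the exponents of $v$ are distinct, and no $h_{ab}(\zeta)$ vanishes, since $\zeta$ has degree $\ell-1$ over $\BQ$.
\end{proof}

\begin{proposition}\label{derive}
Let $C_1,\dots,C_N$ be labelled curves, put $Q=(Q_{C_1},\dots,Q_{C_N})$, and let $\Psi\in\CB[Z_1,\dots,Z_N]$ satisfy $\Psi(Q)=0$. Let $w$ be a monomial of least degree among the $w_{C_i}$, and let $Y$ be a variable occurring neither in $\Psi$ nor in the $C_i$. Then
\begin{equation}\label{derived}
\sum_{i:\ w_{C_i}=w}\lambda_{C_i}\,\frac{\partial\Psi}{\partial Z_i}(Q)\,P_{C_i}=0 .
\end{equation}
\end{proposition}
\begin{proof}
We shorten the index $C_i$ to $i$, and put $b_i=\frac{\partial\Psi}{\partial Z_i}(Q)$ and $d=\deg w$. In this proof $Y$ has degree $d$, the other variables have degree $1$, and $K$ has degree $0$. Suppose that the left side $P$ of \eqref{derived} is nonzero. Let $n$ be the degree of its lowest homogeneous part, and write this part as $\sum_jp_jY^j$, where the $p_j$ are polynomials not involving $Y$.

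Take $k=2\ell+1>n$ large, and call a series \emph{regular} if no coefficient has a pole at $\pi_k$. We may assume that the coefficients of $\Psi$ are regular, and that the $b_i$ are regular in degrees $\le n$. Write
\[Q_i=Q_i'+w_i^kR_i,\]
where no monomial of $Q_i'$ is divisible by $w_i^k$. By Lemma \ref{bound} the $Q_i'$ are regular, and hence so is $\Psi(Q')$. By Taylor's formula,
\[\Psi(Q')\equiv-\sum_ib_iw_i^kR_i\]
modulo the monomials $w_i^kw_j^k$, which have degree at least $2kd>kd+n$. Let $z$ be a monomial of degree $n$. If $w_i^k$ divides $w^kz$, then $w_i$ divides $w$ because $k>n$, and so $w_i=w$ by minimality. Comparing the coefficients of the monomials $w^kz$, we obtain that
\begin{equation}\label{reg}
\sum_{i:\ w_i=w}b_iR_i\quad\text{is regular in degree }n.
\end{equation}

Next we find the polar part of $R_i$ when $w_i=w$. Write $\Log A(Y)=a(Y)+Y^k\rho(Y)$, where $a$ contains the powers of $Y$ below $Y^k$. The series $\Exp(\lambda a)$ is regular for every $\lambda\in\BZ[\BL]$, since its poles have level less than $k$. In particular $A_k-\rho(0)=[Y^k]\Exp(a)$ is regular, so $\rho(0)$ has a pole at $\pi_k$. We also have
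\[(1-\lambda_iY^k\rho)\,A(Y)^{\lambda_i}\equiv\Exp(\lambda_ia)\pmod{Y^{2k}}.\]
The other factors of $P_i$ are series of labelled curves whose monomials are proper multiples of $Y$. By Lemma \ref{bound} they are regular in degrees below $k(d+1)$. Hence $(1-\lambda_iY^k\rho)P_i$ is regular in degrees $\le kd+n$.

Let $\CG$ be the operator $Y^e\mapsto\theta_e(u^{d-1}w)^e$, linear over the series not involving $Y$. It preserves degrees and regularity, and $\CG P_i=Q_i$ by Proposition \ref{blow}. Apply $\CG$ and keep the terms divisible by $w^k$. We find that
\[R_i-w^{-k}\CG(\lambda_iY^k\rho P_i)\quad\text{is regular in degrees }\le n.\]
Multiply by $b_i$ and sum over the $i$ with $w_i=w$. By \eqref{reg}, the part of degree $n$ of $w^{-k}\CG(Y^k\rho P)$ is regular. By \eqref{theta} this part equals
\[\rho(0)\,\theta_k\,u^{(d-1)k}\,H(q^k),\qquad\text{where}\quad H(Z)=\sum_j\theta_j(u^{d-1}w)^jp_jZ^j .\]
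The polynomial $H$ is nonzero and does not depend on $k$. Choose a monomial in the variables whose coefficient in $H$ is a nonzero element of $K[Z]$. Since $\rho(0)$ has a pole at $\pi_k$, the value of this coefficient at $Z=q^k$ vanishes at $\pi_k$ for all large $\ell$. This contradicts Lemma \ref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
We show by induction on $h$ that the series of the types of height at most $h$ are algebraically independent. Suppose not, and choose a nonzero relation $\Psi(Q_{C_1},\dots,Q_{C_N})=0$ of least total degree. Here the $C_i$ have distinct types of height at most $h$, and every $Z_i$ occurs in $\Psi$. By minimality all $\frac{\partial\Psi}{\partial Z_i}(Q)$ are nonzero. So \eqref{derived} is a linear relation among some of the $P_{C_i}$, and its coefficients are nonzero series not involving $Y$.

If $h=0$, the monomial $w$ determines the type. The relation then has a single term, which is impossible.

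Let $h>0$, and choose an integer $\tau\geq\max_i|\Sigma_{C_i}|$. Dividing \eqref{derived} by $A(Y)^{\BL+1-\tau}$ gives a linear relation with the same coefficients among the series
\[G_i=A(Y)^{\tau-|\Sigma_{C_i}|}\prod_{p\in\Sigma_{C_i}}Q_{(C_i)_p^+},\qquad w_{C_i}=w.\]
These are monomials in the series of types of height at most $h-1$. The monomials are pairwise distinct by Lemma \ref{types}. So the $G_i$ are linearly independent over $\CB$ by induction.

Let $\CB'\subset\CB$ be the subring of series not involving $Y$. By Lemma \ref{bound} all coefficients of $[Y^e]G_i$ lie in $K_e$, so the matrix $([Y^e]G_i)_{e,i}$ has entries in the domain $\CB'$. Our relation shows that its maximal minors vanish. Its columns are therefore dependent over the fraction field of $\CB'$, and hence over $\CB'$. This makes the $G_i$ linearly dependent over $\CB$, a contradiction.
\end{proof}

\begin{corollary}\label{complete}
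Equisingular germs have the same series $Q_f(s,T)$. The series of pairwise non-equisingular germs are algebraically independent over $\BQ(\BL,u,T)$, and in particular distinct.
\end{corollary}
\begin{proof}
By Proposition \ref{haar} we have $Q_f=Q_C$, which depends only on the type of $C$. Now apply Theorem \ref{indep} and the inclusion $K[T]\subset\CB$.
\end{proof}

\begin{remark}
The proof uses that $s$ is a variable. The value at $s=0$ is not a complete invariant, by Proposition \ref{zero} and Theorem \ref{pair} below. We do not know whether the value at $s=1/2$ is.
\end{remark}

\section{Computations and examples}\label{exsec}

\subsection{Smooth curve, node and cusp}
For a smooth curve $Q_x(s,T)=A(T)$, and $A_n$ is the local motivic Igusa zeta function of the discriminant of monic polynomials of degree $n$. The recursions give
\[A_2=\frac{(\BL-1)u}{\BL^2(\BL-u)},\qquad A_3=\frac{(\BL-1)u^2(\BL^5-u^3\BL^2+u^4\BL^2-u^5)}{\BL^3(\BL-u)(\BL^5-u^6)}.\]
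For the node we get
\[Q_{xy}(s,T)=F(T,T)=1+(\BL-1)\big(u\BL^{-2}T^2+2u^2\BL^{-3}T^3\big)+\cdots,\]
in agreement with \cite[Section 6.2]{KOW}. For the cusp $f=y^2-x^3$, the minimal resolution has $(N_i,\nu_i)=(2,2),(3,3),(6,5),(1,1)$, and Theorem \ref{inres} gives
\begin{equation}\label{cusp}
Q_f(s,T)=1+\frac u\BL T^2+\frac{u^2}{\BL^2}T^3+\frac{(\BL-1)u^4}{\BL^3(\BL-u)}T^4+\frac{u^5}{\BL^4}T^5+\cdots .
\end{equation}

\subsection{The specialization $s=0$}
As in \cite{KOW}, we extend $\Exp$ by the convention $\psi_i\BL^{1/2}=\BL^{i/2}$.

\begin{proposition}\label{zero}
Let $\overline Z_f(T)=\sum_{n\ge1}[X^0_{f,n}/\mu_n]\,\BL^{-2n}T^n$. Then
\[Q_f(0,T)=\Exp\big(\BL^{-1/2}\,\overline Z_f(\BL^{1/2}T)\big).\]
\end{proposition}
\begin{proof}
For $u^2=\BL$ we have $\theta_e=\BL^{-e}$. No denominator vanishes, and the recursions still have a unique solution. The sums in \eqref{eqA} and \eqref{eqF} become the substitutions $Y=X/\BL$ and $Y=X_1X_2/u$. The function $\kappa(X)=X/(u-X)$ satisfies
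\begin{align*}
\kappa(X)&=\kappa(X/\BL)\big(\BL+(\BL-1)\kappa(X)\big),\\
\kappa(X_1)\kappa(X_2)&=\kappa(X_1X_2/u)\big(1+\kappa(X_1)+\kappa(X_2)\big).
\end{align*}
So the solution is $A=\Exp(u^{-1}\kappa(X))$ and $F=\Exp(u^{-1}(\BL-1)\kappa(X_1)\kappa(X_2))$. Substituting this in \eqref{main} gives the claimed formula, with $\overline Z_f(T)$ replaced by
\[\sum_i[E_i^\circ]\frac{T^{N_i}}{\BL^{\nu_i}-T^{N_i}}+(\BL-1)\sum_{\{i,j\}}\frac{T^{N_i}}{\BL^{\nu_i}-T^{N_i}}\cdot\frac{T^{N_j}}{\BL^{\nu_j}-T^{N_j}}.\]
The formula of Denef and Loeser \cite[Section 3.3]{DL} expresses $\sum[X^0_{f,n}]\BL^{-2n}T^n$ equivariantly by the same sum, with each stratum replaced by a cyclic Galois cover. Passing to quotients shows that the sum above is $\overline Z_f(T)$.
\end{proof}

\begin{remark}\label{quot}
In \cite[Theorem 1.4]{KOW} this formula is stated with $[X^0_{f,n}]$ in place of $[X^0_{f,n}/\mu_n]$. The quotient is needed. For the cusp, $X^0_{f,2}$ consists of two copies of $\BA^3$ exchanged by $\mu_2$. Without the quotient the coefficient of $T^2$ would be $2\BL^{-1/2}$, whereas \eqref{cusp} gives $\BL^{-1/2}$.
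\end{remark}

\subsection{Two singularities with the same contact loci}
Let $h$, $f_1$ and $f_2$ be as in Theorem \ref{inpair}. Both $f_i$ are reduced, of multiplicity $7$, with tangent cone $x^4y^3$. We give the contact loci their reduced structure.

\begin{theorem}\label{pair}
For every $n\ge1$ there is a $\mu_n$-equivariant isomorphism $X^0_{f_1,n}\cong X^0_{f_2,n}$. On the other hand, $[\Hilb^1_{21}(f_1)_0]-[\Hilb^1_{21}(f_2)_0]=\BL^{14}-\BL^{13}$.
\end{theorem}
\begin{proof}
Let $\sigma(x,y)=(y,x)$. For an arc or a parametrized branch $\gamma=(x(t),y(t))$, put $\alpha=\ord x$ and $\beta=\ord y$. Call $\gamma$ \emph{outer} if $\beta>2\alpha$ or $\alpha>2\beta$, and \emph{inner} otherwise.

If $\gamma$ is inner, then $f_1(\gamma)$ and $f_2(\gamma)$ both have the leading term of $h(\gamma)x^2y^2$. If $\gamma$ is outer, then $h(\gamma)$ and $h(\sigma\gamma)$ have the same leading term, namely that of $x^4$ if $\beta>2\alpha$ and that of $y^4$ if $\alpha>2\beta$. Since $(f_2/h)\circ\sigma=f_1/h$, the series $f_1(\gamma)$ and $f_2(\sigma\gamma)$ then have the same leading term.

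On $X^0_{f_i,n}$ the orders of the three displayed factors of $f_i$ are upper semicontinuous and add up to $n$, so they are locally constant. Let $n'$ and $n''$ be the orders of the second and third factor. For an inner arc $(n',n'')=(2\beta,2\alpha)$. If $\beta>2\alpha$, then $n'>4\alpha=2n''$, and if $\alpha>2\beta$, then $n''>2n'$. So the inner and the outer jets form complementary open subsets of $X^0_{f_i,n}$. The identity on inner jets and $\sigma$ on outer jets define the required isomorphism.

By Proposition \ref{haar} we have $[\Hilb^1_{21}(f_i)_0]=\BL^{21}\vol(S_i)$, where $S_i$ is the set of germs $D$ with $D\cdot\{f_i=0\}=21$. Such a germ has multiplicity at most $3$. If the multiplicity is $3$, no branch is tangent to an axis, so all branches are inner. Hence $S_i$ is the disjoint union of the following sets:
\begin{enumerate}
\item the germs with only inner branches;
\item the germs with only outer branches;
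\item the germs $\gamma+\gamma'$ with $\gamma$ smooth and outer, and $\gamma'$ smooth and tangent to neither axis;
\item the germs $\gamma+\gamma'$ with $\gamma$ smooth and outer, and $\gamma'$ smooth, inner and tangent to an axis.
\end{enumerate}
These sets are cylinders, since they are distinguished by the initial forms of an equation for the weights $(1,1)$, $(1,2)$ and $(2,1)$. The set (1) is the same for $i=1$ and $i=2$. The sets (2) for $i=1,2$ are exchanged by $\sigma$. So are the sets (3), because there $\gamma'$ meets both curves with multiplicity $7$.

In (4) the branch $\gamma'$ is $y=cx^2+O(x^3)$ or $x=cy^2+O(y^3)$, with $c\ne0$. It meets either curve with multiplicity $10$, except for the branches $y=-x^2+O(x^3)$, where the multiplicity is larger. A branch $y=O(x^3)$ meets $f_1=0$ with multiplicity $11$ and $f_2=0$ with multiplicity at least $12$. For $x=O(y^3)$ the roles are reversed. So in part (4) of both $S_1$ and $\sigma S_2$, the branch $\gamma$ is any branch $y=O(x^3)$. The branches $\gamma'$ that are excluded are $y=-x^2+O(x^3)$ for $S_1$ and $x=-y^2+O(y^3)$ for $\sigma S_2$. Therefore
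\[\vol(S_1)-\vol(S_2)=\vol(U)-\vol(V),\]
where $U$ and $V$ consist of the germs with an equation of the form
\[(y+O(x^3))(x+y^2+O(y^3))\qquad\text{and}\qquad(y+O(x^3))(y+x^2+O(x^3))\]
respectively.

The equations of the germs in $U$ are the series in which the coefficients of $1,x,y,x^2,y^2,x^3$ vanish, and those of $xy$ and $y^3$ are equal and nonzero. So $\vol(U)=\BL^{-7}$. The germs in $V$ are those with a Weierstrass polynomial $y^2+a_1y+a_2$ such that $a_1\in x^2+(x^3)$ and $a_2\in(x^5)$. So $\vol(V)=\BL^{-8}$. Multiplying the difference by $\BL^{21}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} E.~Brieskorn and H.~Kn\"orrer, \emph{Plane algebraic curves}, Birkh\"auser, 1986.

\bibitem{CDG07} A.~Campillo, F.~Delgado and S.~M.~Gusein-Zade, \emph{Multi-index filtrations and generalized Poincar\'e series}, Monatsh. Math. 150 (2007), 193--209.

\bibitem{CDG16} A.~Campillo, F.~Delgado and S.~M.~Gusein-Zade, \emph{On the topological type of a set of plane valuations with symmetries}, arXiv:1604.08152.

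\bibitem{CL08} R.~Cluckers and F.~Loeser, \emph{Constructible motivic functions and motivic integration}, Invent. Math. 173 (2008), 23--121.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics (Barcelona, 2000), Vol.~I, Birkh\"auser, 2001; arXiv:math/0006050.

\bibitem{Go06} E.~Gorsky, \emph{Motivic integrals and functional equations}, arXiv:math/0606521.

\bibitem{Go07} E.~Gorsky, \emph{On the motivic measure on the space of functions}, arXiv:math/0701374.

\bibitem{GLM04} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez, \emph{A power structure over the Grothendieck ring of varieties}, Math. Res. Lett. 11 (2004), 49--57.

\bibitem{GLM06} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez, \emph{Power structure over the Grothendieck ring of varieties and generating series of Hilbert schemes of points}, Michigan Math. J. 54 (2006), 353--359.

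\bibitem{KOW} O.~Kivinen, A.~Oblomkov and D.~Wyss, \emph{Discriminants and motivic integration}, arXiv:2503.18449.

\bibitem{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

\bibitem{Ya} M.~Yamamoto, \emph{Classification of isolated algebraic singularities by their Alexander polynomials}, Topology 23 (1984), 277--287.

\end{thebibliography}

\end{document}
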